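\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rist}{rist}

\begin{document}

\title{Settled elements and iterated monodromy groups of polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boston and Jones conjectured that settled elements are dense in the arboreal Galois groups of quadratic polynomials, and Cortez and Lukina asked what happens in arbitrary degree. Even for a generic base point, the answer was known only for particular families. We prove that the geometric iterated monodromy group of a polynomial is densely settled unless the polynomial is conjugate to a Chebyshev polynomial or its negative. We also prove that the arithmetic group is densely settled for every polynomial without periodic critical points and for every indecomposable polynomial of degree other than $4$.
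\end{abstract}

MSC 2020: Primary: 37P05, 11R32, 20E08. Secondary: 20E18, 12F10

Keywords: settled element, arboreal representation, iterated monodromy group, rigid stabilizer, iterates of polynomials

\section{Introduction}

In order to describe Frobenius elements in arboreal Galois representations, Boston and Jones \cite{BJ07,BJ09} introduced the following notion. Let $\sigma$ be an automorphism of the rooted $d$-ary tree $T$. A cycle of $\sigma$ on some level is \emph{stable} if, on each higher level, the vertices above it form a single cycle. The automorphism is \emph{settled} if the proportion of vertices of level $n$ that lie in stable cycles tends to $1$. A closed subgroup of $\Aut(T)$ is \emph{densely settled} if its settled elements are dense in it.

They conjectured that, for a quadratic polynomial over $\Q$, the Galois group of the tree of iterated preimages of a rational number is densely settled. Cortez and Lukina \cite[Problem 1.5]{CL} asked for which polynomials $f$ of degree $d\ge2$ over a number field $K$, and which base points, this holds. The basic case is that of a transcendental base point $t$. Then $T=\bigsqcup_n f^{-n}(t)$, where $f^n$ is the $n$-th iterate, and the groups in question are the arithmetic and geometric iterated monodromy groups
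$$
\Gh=\Gal(K(T)/K(t)),\qquad G=\Gal(\overline K(T)/\overline K(t)).
$$

Subgroups of finite index in $\Aut(T)$ are densely settled \cite{BJ07}, and so are certain iterated wreath products attached to Belyi maps \cite[Remark 6.11]{CL}. For the quadratic Chebyshev polynomial, $\Gh$ is densely settled and $G$ is not \cite[Thm.~1.12]{CL}. For the other strictly preperiodic quadratic polynomials, Cortez and Lukina give evidence concerning both groups \cite[Thm.~1.15]{CL}. Ejder and Ko\c{c}ak \cite{EK} recently proved that $\Gh$ is densely settled for quadratic polynomials with a periodic critical point. The work on quadratic polynomials rests on Pink's explicit description of the groups \cite{Pink}. No such description is available for a general polynomial.

Our main theorem has the following consequence. Critical points are always understood to be finite.

\begin{theorem}\label{easy}
If $f$ has no periodic critical point, or if $f$ is indecomposable of degree other than $4$, then $\Gh$ is densely settled. In particular, this holds for every polynomial of prime degree.
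\end{theorem}

Write $T_d$ for the Chebyshev polynomial, so that $T_d(y+y^{-1})=y^d+y^{-d}$, and $\Mon(g)$ for the Galois group of $g(x)-t$ over $\overline K(t)$. Conjugacies and decompositions of polynomials are taken over $\overline K$. Here is the full statement.

\begin{theorem}\label{main}
Let $f$ be a polynomial of degree $d\ge2$ over a number field.
\begin{enumerate}
\item The group $G$ is densely settled if and only if $f$ is not conjugate to $\pm T_d$.
\item The group $\Gh$ is densely settled in each of the following cases:
\begin{enumerate}
\item every periodic critical point of $f$ has local degree prime to $d$;
\item $f$ is a composition of unicritical polynomials;
\item $f$ is a composition of indecomposable polynomials with non-solvable monodromy groups.
\end{enumerate}
\end{enumerate}
\end{theorem}

A polynomial of prime degree satisfies (a) or (b). By theorems of Burnside and Schur, an indecomposable polynomial of composite degree greater than $4$ satisfies (c); see \cite[Section 3.1]{KNR}. This gives Theorem \ref{easy}.

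If $\alpha\in K$ is not postcritical, the Galois group of the tree of preimages of $\alpha$ is a closed subgroup of $\Gh$. In the cases above it is therefore densely settled whenever its index is finite. We also obtain an unconditional statement.

\begin{corollary}\label{spec}
Suppose that $f$ is postcritically finite and is a composition of unicritical polynomials of the same prime degree. For all $\alpha\in K$ outside a thin set, the Galois group over $K$ of the tree of preimages of $\alpha$ is densely settled.
\end{corollary}

The answer is thus complete for $G$. For $\Gh$ it leaves out some polynomials of composite degree with a periodic critical point (Question \ref{q}). We do not prove the conjecture of Boston and Jones for every rational base point.

\section{Sketch of proof}\label{sketch}

We fix an embedding $\overline K\subset\C$, so that $G=\Gal(\C(T)/\C(t))$. The set $\partial T$ of rays carries the uniform probability measure. The \emph{cone} of a vertex $v$ is the set of rays through $v$, and $T_v$ is the subtree above $v$. We write $H_v$ for the stabilizer of $v$ in a group $H$, and $G(n)$, $\Gh(n)$ for the pointwise stabilizers of level $n$. Commutator subgroups are closed by definition.

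For each $v$ of level $1$, choose a $\overline K$-isomorphism $\overline K(T)\to\overline K(T_v)$ sending $t$ to $v$. Composing these identifies $T$ with every $T_v$, by a map that we write $w\mapsto vw$. The \emph{section} $g|_v$ of $g\in\Gh$ is defined by $g(vw)=g(v)\,g|_v(w)$. Galois theory gives
$$
g|_v\in gG\qquad\text{and}\qquad G_v|_v=G.
$$

Every $f^n$ is totally ramified at $\infty$. Hence an inertia group over $\infty$ is isomorphic to $\Z_d=\varprojlim\Z/d^n\Z$ and is simply transitive on $\partial T$. We identify $\partial T$ with $\Z_d$ so that this group acts by translations. The cones of level $n$ become the cosets of $d^n\Z_d$. The decomposition group $D$ consists of the maps $x\mapsto\chi x+b$, where $\chi$ runs over the image of the cyclotomic character, which is open in $\Z_d^\times$. We have $\Gh=GD$, so $\Gh/G$ is a quotient of that image.

Let $\mu(\sigma)$ be the measure of the set of rays that pass through a stable cycle of $\sigma$. Thus $\sigma$ is settled if and only if $\mu(\sigma)=1$. If a ray meets cycles of lengths $\ell_0,\ell_1,\dots$, its orbit closure has measure $\lim \ell_n/d^n$. Since $\ell_{n+1}/\ell_n$ is an integer at most $d$, this measure is positive exactly when the ray passes through a stable cycle.

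The \emph{return map} of a cycle of length $\ell$ through $w$ is $\sigma^\ell|_w$; these are the descendants of \cite{EK}. The cycle is stable if and only if its return map is transitive on every level. On any fixed level, $\mu(\sigma)$ is the average of the values of $\mu$ at the return maps, weighted by the lengths of the cycles.

Call $f$ \emph{special} if it is conjugate to $x^d$ or $\pm T_d$. Special polynomials are easy and are treated at the end. \emph{Until then, $f$ is not special.} The first step, carried out in Sections \ref{normal} and \ref{rigid}, allows us to alter one return map at a time. For $r\in G$, let $w*r$ be the automorphism that acts as $r$ on $T_w$ and trivially elsewhere.

\begin{proposition}\label{R}
There are a closed subgroup $R$ of $G$, normal in $\Gh$, and an integer $j\ge1$ such that
\begin{enumerate}
\item $w*r\in R$ for every vertex $w$ and every $r\in R$, and
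\item $R_v|_v=G$ for every vertex $v$ of level $j$.
\end{enumerate}
\end{proposition}

Replacing $\sigma$ by $\sigma\cdot(w*r)$ multiplies the return map at $w$ by $r$, and changes nothing above the other cycles of that level. If the return map is trivial, item 2 lets us create a stable cycle $j$ levels higher. The second step provides enough trivial return maps.

\begin{proposition}\label{dich}
Every coset of $R$ in $G$ contains an element for which almost every ray passes through a cycle that is stable or has trivial return map.
\end{proposition}

This is proved in Sections \ref{quotient} and \ref{cycles}. Repeating the two steps gives item 1 of Theorem \ref{main}. For item 2, we show in Section \ref{final} that it is enough to work in a neighbourhood of $G$. Case (a) then follows from the next result, which is also proved in Section \ref{quotient}.

\begin{proposition}\label{const}
If every periodic critical point of $f$ has local degree prime to $d$, then $G$ is open in $\Gh$.
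\end{proposition}

\section{Normal subgroups of $G$}\label{normal}

Let $M$ be a closed normal subgroup of $G$. For $v$ of level $m$, the group $M^{(m)}=M_v|_v$ is closed and normal in $G$, and does not depend on $v$. We have $(M^{(m)})^{(n)}=M^{(m+n)}$. The goal of this section is the following statement. A related property of level stabilizers, called mixing, is studied in \cite{FR}.

\begin{proposition}\label{key}
If $M\ne1$, then $M^{(m)}=G$ for all large $m$.
\end{proposition}

Let $P$ be the union of the forward orbits of the critical values. It is the set of finite branch points of $\C(T)/\C(t)$. Since $f^n$ is injective on an infinite orbit, there is a constant $B$ such that every fibre of every $f^n$ contains at most $B$ points of $P$.

The first lemma is a form of a standard fact on exceptional sets; compare \cite{Jones}.

\begin{lemma}\label{sigma}
There are $m_0\ge1$ and a set $\Sigma\subset\C$ with at most one element such that, for every $z\notin\Sigma$, the polynomial $f^{m_0}-z$ has a simple root outside $P$.
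\end{lemma}
\begin{proof}
Let $\Sigma_m$ be the set of $z$ for which $f^m-z$ has no simple root outside $P$. The preimages of a point outside $P$ are neither critical nor in $P$, so the $\Sigma_m$ decrease. A point of $\Sigma_m$ has at most $B+d^m/2$ preimages under $f^m$, while by Riemann--Hurwitz any $s$ points have at least $(s-1)d^m+1$ preimages. So the $\Sigma_m$ stabilize at a set $\Sigma=\Sigma_{m_0}$ with $|\Sigma|\le2$. Every non-critical point of $f^{-1}(\Sigma)$ lies in $\Sigma$.

Suppose that $|\Sigma|=2$, and conjugate so that $\Sigma=\{\pm2\}$. The polynomial $f(x)^2-4$ has at least $d+1$ distinct roots, and only $\pm2$ can be simple. Hence $f(x)^2-4=(x^2-4)q(x)^2$ for a polynomial $q$. For $x=y+y^{-1}$, the two Laurent polynomials $(f(x)\pm(y-y^{-1})q(x))/2$ are inverse to each other and are exchanged by $y\mapsto y^{-1}$. So they are monomials with a common coefficient $\pm1$. Then $f=\pm T_d$, which is excluded.
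\end{proof}

We use a theorem of Zieve and M\"uller \cite[Thm.~1.4]{ZM}: if $f$ is not special and $f^n=g\circ h$, then $h=h'\circ f^i$ for some $i\ge0$ and some $h'$ of degree at most $d^{\log_2(d+2)}$.

\begin{lemma}\label{blocks}
Let $A$ be a closed subgroup of $\Z_d$ whose cosets are permuted by $G$. Then $A$ is zero or open.
\end{lemma}
\begin{proof}
The image of $A$ in $\Z/d^n\Z$ is a block for $G$. By L\"uroth's theorem, its order is the degree of a polynomial $h$ with $f^n=g\circ h$. If $A$ is not open, some prime factor of $d$ divides none of these orders. Then $i=0$ in the theorem above, so the orders are bounded. Hence $A$ is finite, and therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The orbits of $M$ on $\Z_d$ are closed and are permuted by $G$, in particular by the translations. So they are the cosets of a non-zero closed subgroup, which contains some $d^k\Z_d$ by Lemma \ref{blocks}. Replacing $M$ by $M^{(k)}$, we may assume that $M$ is transitive on $\partial T$.

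Let $E$ be the fixed field of $M$ and let $v$ have level $m=2m_0$. By transitivity, $E$ and $\C(v)$ are linearly disjoint over $\C(t)$. The fixed field of $M_v$ in $\C(T_v)$ is $\C(T_v)\cap E(v)$. It is Galois over $\C(v)$, so it equals $E'(v)$ for a Galois subextension $E'$ of $E/\C(t)$. We must show that $E'=\C(t)$.

The extension $E'(v)/\C(v)$ is unramified at the finite points outside $P$. By Lemma \ref{sigma}, $E'/\C(t)$ is therefore unramified outside $\Sigma\cup\{\infty\}$. If it is not trivial, then $\Sigma=\{z\}$ and $E'$ contains $(t-z)^{1/p}$ for a prime $p$. The ramification at $\infty$ shows that $p$ divides $d$. By linear disjointness, $f^m-z$ is not a $p$-th power, so neither is $f^{m_0}-z$. As its degree is divisible by $p$, the latter polynomial has at least two roots of multiplicity prime to $p$. One of them lies outside $\Sigma$. Applying Lemma \ref{sigma} to it, we find a root of $f^m-z$ outside $P$ whose multiplicity is prime to $p$. Then $E'(v)/\C(v)$ is ramified at this root, a contradiction.
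\end{proof}

For $M\ne1$, let $\delta(M)$ be the least $m$ with $M^{(m)}=G$. Let $F(v)$ be the group of elements of $G$ that act trivially on $T_v$.

\begin{corollary}\label{comm}
We have $F(v)\ne1$ for some $v$. There is a constant $c$ such that any non-trivial closed normal subgroups $M$, $N$ of $G$ satisfy $[M,N]\neq1$ and
$$
\delta([M,N])\le\max(\delta(M),\delta(N))+c.
$$
\end{corollary}
\begin{proof}
Since $f$ is not conjugate to $x^d$, the set $P$ has at least two points. Take $z\in P\setminus\Sigma$, a simple root $z'\notin P$ of $f^{m_0}-z$, and $v$ of level $m_0$. The inertia group of a place of $\C(T)$ at which $v=z'$ is non-trivial, and it fixes $\C(T_v)$. So $F(v)\neq1$.

A transitive abelian group acts freely, so $[G,G]\ne1$. As $[M,N]^{(m)}$ contains $[M^{(m)},N^{(m)}]$, we can take $c=\delta([G,G])$.
\end{proof}

\section{Proof of Proposition \ref{R}}\label{rigid}

Let $\rist(w)$ be the group of elements of $G$ that fix every ray outside the cone of $w$. For $w$ of level $n$, put $R(n)=\rist(w)|_w$. This group is normal in $G$ and does not depend on $w$. It is normal in $\Gh$, because conjugation by $g\in\Gh$ takes $\rist(w)$ to $\rist(gw)$ and $g|_w\in gG$. Taking sections shows that the $R(n)$ decrease with $n$.

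The commutator arguments below are of the kind used for branch groups \cite{Gri}. The notion of a locally normal subgroup is borrowed from \cite{CRW}.

\begin{lemma}\label{R1}
The group $R(1)$ is not trivial.
\end{lemma}
\begin{proof}
Call a closed subgroup $N$ of $G$ \emph{locally normal} if it is normalized by an open normal subgroup $U$ of $G$. For $x$ of level at least $k=\delta(U)$, the group $N_x|_x$ is then normal in $G$. By Proposition \ref{key}, along each ray these groups are either eventually trivial or eventually equal to $G$, and the vertex of level $k$ decides which. Let $S(N)$ be the set of rays of the second kind. It is clopen, and $N\cap G(k)$ fixes every ray outside it. It has three further properties.

(i) \emph{Intersecting $N$ with an open normal subgroup does not change $S(N)$.} Indeed, a subgroup of finite index in $G$ is not trivial.

(ii) \emph{We have $S(N\cap N')=S(N)\cap S(N')$.} By (i), we may assume that $N$ and $N'$ lie in an open subgroup normalizing both. Then $[N,N']\subset N\cap N'$, and the claim follows from $[G,G]\ne1$.

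(iii) \emph{If $N\ne1$, then $S(N)\ne\emptyset$.} Otherwise $N\cap G(k)=1$, so $N$ is finite and is centralized by an open normal subgroup $U'$. The centralizer of $U'$ is then a non-trivial closed normal subgroup commuting with $U'$, against Corollary \ref{comm}.

For a ray $\xi$, let $A(\xi)$ be the intersection of the sets $S(N)$ containing $\xi$, and put $A=A(0)$. We have $A(g\xi)=gA(\xi)$ for $g\in G$, and $A(\xi)\subset A$ for $\xi\in A$. Hence $A+A\subset A$. Being closed, $A$ is a subgroup of $\Z_d$, and $G$ permutes its cosets.

Suppose that $A$ contains $d^k\Z_d$. Then every $S(N)$ is a union of cones of level $k$. Take $u$ of level $k$ and $v$ with $F(v)\ne1$. The group $F(uv)$ is locally normal and $F(uv)|_u=F(v)$. By (iii), $S(F(uv))$ meets the cone of $u$. But it misses the cone of $uv$, a contradiction.

So $A=0$ by Lemma \ref{blocks}. By compactness and (ii), some non-empty $S(N)$ lies in the cone of a vertex $w$ of level $1$. For large $k$, the group $N\cap G(k)$ is contained in $\rist(w)$, and it is non-trivial by (i).
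\end{proof}

\begin{lemma}\label{log}
For $n\ge1$ we have $R(n)\ne1$ and $\delta(R(n))\le\delta(R(1))+c\lceil\log_2n\rceil$.
\end{lemma}
\begin{proof}
Let $w_0,\dots,w_n=w$ be the path from the root to $w$. For $1\le i\le n$, let $L_i$ be the group of elements of $G_w$ that fix every ray passing through $w_{i-1}$ but not through $w_i$. The $L_i$ are normal in $G_w$, and their intersection is $\rist(w)$. Since $G_{w_{i-1}}|_{w_{i-1}}=G$, we have $L_i|_w=R(1)^{(n-i)}$, and so $\delta(L_i|_w)\le\delta(R(1))$.

Form the commutator of all the $L_i$, bracketed along a binary tree of depth $\lceil\log_2n\rceil$. It lies in $\rist(w)$, and its section at $w$ is the corresponding commutator of the $L_i|_w$. Corollary \ref{comm} gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{R}]
Let $x$ have level $m$. The groups $R(n)_x$ and $\rist(x)$ are normal in $G_x$, so their commutator lies in $R(n)\cap\rist(x)$. Taking sections at $x$ gives
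$$
R(n+m)\supset[R(n)^{(m)},R(m)].
$$
By Lemma \ref{log}, we can choose $j\ge1$ with $\delta(R(j))+c\le j$. Then $M=[G,R(j)]$ satisfies $\delta(M)\le j$. If $\delta(R(n))\le j$, the inclusion above gives $R(n+j)\supset M$, and so $\delta(R(n+j))\le j$. Starting from $n=j$, we see that $R=\bigcap_nR(n)$ contains $M$. This proves item 2.

If $r\in R$, then $u*(w*r)=(uw)*r$ lies in $G$ for all vertices $u$ and $w$. Hence $w*r\in R$, which is item 1.
\end{proof}

\section{The quotient $G/R$}\label{quotient}

Choose $t_0\in\C$ lying on no line through two points of $P$, and identify $T$ with the tree of preimages of $t_0$. For $z\in P$, let $I_z$ be the inertia group over $z$ determined by the segment $[t_0,z]$. It is topologically generated by an element $b_z$ that acts, on each level, as the monodromy of the loop which follows the segment and turns closely around $z$. Let $\Lambda$ be the abstract group generated by the closed groups $I_z$. It is dense in $G$. We show that $\Lambda$ meets every coset of $R$, and then deduce Proposition \ref{const}.

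\begin{lemma}\label{nilp}
All but finitely many $I_z$ lie in $R$. The group $Q=G/R$ is topologically finitely generated and has an open normal nilpotent subgroup $U$.
\end{lemma}
\begin{proof}
Only finitely many points have a critical preimage or two preimages in $P$. The forward orbit of $z$ avoids these points for all but finitely many $z\in P$. For such a $z$ and any $n$, the fibre of $f^n$ through $z$ is unramified and meets $P$ only in $z$. So an inertia group over $f^n(z)$ lies in $\rist(w)$ for some $w$ of level $n$, and its section at $w$ is an inertia group over $z$. Thus $I_z\subset R(n)$ for all $n$. Finite generation follows.

Fix $v$ of level $j$, and let $N'$ be the intersection of the groups $F(uv)$, for $u$ of level $j$. Let $g\in G(2j)$. For each $u$ choose $r_u\in R_v$ with $r_u|_v=g|_{uv}$. Then $\rho=\prod_uu*r_u$ lies in $R$, and $\rho^{-1}g\in N'$. Hence $N'$ has open image in $Q$, and so does $N=N'\cap G(2j)$.

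The finitely many $R$-conjugates of $N$ are normal in $G(2j)$. Their intersection is trivial, since the $R$-translates of the cones of the $uv$ cover $\partial T$. So their iterated commutator is trivial. They all have the same image in $Q$, and this image is therefore nilpotent.
\end{proof}

\begin{lemma}\label{inertia}
Let $M\supset R$ be a closed normal subgroup of $G$ such that every $I_z$ has finite image in $G/M$. Then $M$ is open.
\end{lemma}
\begin{proof}
Suppose not, and let $\overline U$ be the image of $U$ in $G/M$. It is an infinite, finitely generated, nilpotent profinite group, and only primes at most $d$ divide its order. So, for some prime $p$, the $p$-part of $\overline U{}^{\rm ab}$ is infinite. Tensoring it with $\Q_p$ and taking an irreducible quotient, we obtain a representation $V$ of $G/M$ with finite image and
$$
H^1(G/M,V)=\Hom(\overline U,V)^G\ne0.
$$

We claim that $V$ occurs in the permutation representation on level $j$. The Sylow $p$-subgroup of $U$ is $p$-adic analytic; let $\mathfrak g$ be its Lie algebra. The group $U$ acts unipotently on $\mathfrak g$, so the composition factors of $\mathfrak g$ under $G$ have finite image. Let $w$ have level $j$, and let $G_w$ act on $\mathfrak g$ through its sections at $w$. The image of the section map $G(j)\to Q^{d^j}$ surjects onto an open subgroup of $G/M$, because the kernel of this map lies in $R$. Passing to Lie algebras, we see that $V$ is a composition factor of $\Ind_{G_w}^G\mathfrak g$. Hence $V$ is a summand of $\Ind_{G_w}^GV'$ for a composition factor $V'$ of $\mathfrak g$. By Frobenius reciprocity, $V'$ occurs in the restriction of $V$ to $G_w$. Now $R_w$ acts trivially on $V$ and $R_w|_w=G$. So $V'$ is trivial, as claimed.

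By Shapiro's lemma, a non-zero class in $H^1(G/M,V)$ gives a non-zero continuous homomorphism $G_w\to\Q_p$ that vanishes on $M_w$. It vanishes on every inertia subgroup of $G_w$ at a finite place, since these have finite image modulo $M$. But these subgroups topologically generate $G_w=\Gal(\C(T)/\C(w))$, because the affine line is simply connected. This is a contradiction.
\end{proof}

\begin{corollary}\label{lambda}
We have $G=\Lambda R$. If a prime $p$ divides the local degree of no periodic critical point, then the Sylow $p$-subgroup of $U$ is finite.
\end{corollary}
\begin{proof}
Denote images in $Q$ by a bar. Let $J\subset U^{\rm ab}$ be the sum of the images of all the $Q$-conjugates of the groups $\overline{I_z}\cap U$. It is a finite sum of procyclic groups, hence closed. It is open by Lemma \ref{inertia}, applied to its preimage in $G$.

Since $Q=\overline\Lambda U$, the conjugating elements can be taken in $\overline\Lambda$. So the image of $\overline\Lambda\cap U$ in $U^{\rm ab}$ contains $J$. Being dense, it is all of $U^{\rm ab}$. The abstract derived group of a finitely generated nilpotent profinite group is closed, and a subgroup of a nilpotent group that maps onto the abelianization is the whole group. Thus $\overline\Lambda\supset U$, and $\overline\Lambda=Q$.

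The order of $I_z$ is the least common multiple of the local degrees of the iterates of $f$ above $z$. An orbit meets a non-periodic critical point at most once. So, for $p$ as in the statement, the $p$-part of each $I_z$ is finite. The same then holds for $J$, for $U^{\rm ab}$, and for $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{const}]
The open subgroups $W_n=G\,\Gh(n)$ decrease to $G$. For large $n$, only prime factors of $d$ divide the order of $W_n/G$, because $\Z_d^\times$ has an open subgroup with this property. By Corollary \ref{lambda}, for large $n$ the order of $G(n-1)R/R$ is prime to $d$. It suffices to show that $W_n=W_{n+1}$ for all such $n$.

A class in $W_n/G$ is represented by some $x\in\Gh(n)$ whose order involves only prime factors of $d$. Let $v$ have level $1$. The section $x|_v$ lies in $xG\subset W_n$ and fixes level $n-1$. So it agrees on level $n$ with some $g\in G(n-1)$. The order of $g$ modulo $G(n)$ divides a power of $d$, hence $g\in R\,G(n)$. Thus $x|_v$ agrees on level $n$ with some $r_v\in R$. The element $\prod_vv*r_v$ of $G$ agrees with $x$ on level $n+1$, so $x\in W_{n+1}$.
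\end{proof}

\section{Cycles of the elements of $\Lambda$}\label{cycles}

By Corollary \ref{lambda}, Proposition \ref{dich} follows once its conclusion is proved for every element of $\Lambda$. The next lemma is a variant of Nekrashevych's description of the groups of postcritically finite polynomials by bounded automata \cite[Chap.~6]{Nek}. We need to allow profinite exponents and an infinite set $P$.

\begin{lemma}\label{forest}
For $\sigma\in\Lambda$ there is a constant $C$ with the following property. On each level, all but at most $C$ cycles of $\sigma$ have their return map in an inertia group over a point of $\C$.
\end{lemma}
\begin{proof}
Write $\sigma=b_{z_1}^{\lambda_1}\cdots b_{z_L}^{\lambda_L}$ with $\lambda_i\in\widehat\Z$. Let $X$ be the union of the segments $[t_0,z_i]$. It is a tree, and it meets $P$ only in the $z_i$. Fix a level $m$. As $f^m$ is a polynomial, the graph $f^{-m}(X)$ is a forest. Its \emph{white} vertices are the points over $t_0$, which form level $m$ of $T$. Its \emph{black} vertices are the points over the $z_i$. The element $b_{z_i}$ cyclically permutes the neighbours of each black vertex over $z_i$. The points of $P$ in the forest are black vertices, and there are at most $LB$ of them. For every two of them in the same component, select a white vertex on the path between them.

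Applying the $L$ factors of $\sigma$ in turn, each cycle of $\sigma$ traces a closed walk in the forest. Each factor takes it from a white vertex to a black neighbour, and then to a white vertex. Every partial product is a permutation of level $m$, so each white vertex lies on at most $L$ of these walks. Therefore all but $L^3B^2$ walks avoid the selected vertices.

Consider such a walk, coming from a cycle of length $\ell$ through $w$. It covers a subtree $Y$ containing at most one point of $P$. Fix $n$, and replace the $\lambda_i$ by integers that give the same action on level $m+n$. The action of $\sigma^\ell$ on $f^{-n}(w)$ is then the monodromy of $f^n$ along a loop that follows the walk and winds around its black vertices. This loop can be taken in a thin neighbourhood of $Y$, which is a disc containing no critical value of $f^n$ other than the possible point of $Y\cap P$. If $Y\cap P$ is empty, the return map is trivial. Otherwise it lies in the inertia group determined by the path in $Y$ from $w$ to that point.
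\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
First let $\tau$ lie in the inertia group of a place over $z\in\C$. At this place, each vertex of level $n$ specializes to a point of $f^{-n}(z)$. The return map of $\tau$ at the vertex is trivial unless this point is in $P$. Since $f$ is not conjugate to $x^d$, two consecutive points of an orbit cannot both have local degree $d$. So at most $B(d(d-1))^{\lceil n/2\rceil}=o(d^n)$ vertices specialize into $P$. Almost every ray therefore passes through a cycle of $\tau$ with trivial return map.

Now let $\sigma\in\Lambda$. By the previous paragraph, we need only consider the set $Z$ of rays along which no return map lies in an inertia group over a point of $\C$. By Lemma \ref{forest}, $Z$ meets at most $C$ cycles on each level. Distinct orbit closures are separated on some level, so $Z$ lies in at most $C$ orbit closures. Each of them has measure zero or consists of rays through a stable cycle.
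\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $H$ be a closed subgroup of $\Gh$ containing $G$. We say that $H$ is \emph{good} if there is $\varepsilon>0$ such that every coset of $R$ in $H$ contains an element $h$ with $\mu(h)\ge\varepsilon$.

\begin{lemma}\label{iterate}
A good group is densely settled.
\end{lemma}
\begin{proof}
Let $\sigma_0\in H$ and $n_0\ge1$. Given $\sigma_i$ and $n_i$, let $X_i$ be the set of rays through the stable cycles of $\sigma_i$ on level $n_i$, and let $m_i$ be its measure. The return maps of the other cycles on this level lie in $H$. Multiplying $\sigma_i$ by one element $w*r$ for each of these cycles, we obtain $\sigma_{i+1}\in H$ with $\mu(\sigma_{i+1})\ge m_i+\varepsilon(1-m_i)$. Choose $n_{i+1}>n_i$ so that
$$
1-m_{i+1}\le(1-\varepsilon/2)(1-m_i).
$$
The elements $\sigma_i$ and $\sigma_{i+1}$ agree on level $n_i$ and on $X_i$, so $X_i\subset X_{i+1}$. The $\sigma_i$ converge to an element that agrees with $\sigma_i$ on $X_i$ for every $i$. This limit is settled, and it agrees with $\sigma_0$ on level $n_0$.
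\end{proof}

\begin{lemma}\label{Ggood}
The group $G$ is good.
\end{lemma}
\begin{proof}
Let $\sigma$ be as in Proposition \ref{dich}. On some level, at least half of the vertices lie in cycles that are stable or have trivial return map. By Proposition \ref{R}, there is $r\in R$ fixing a vertex of level $j$ and having the section $x\mapsto x+1$ there. Thus $\mu(r)\ge d^{-j}$. Changing each trivial return map into $r$ gives an element of $\sigma R$ with $\mu\ge d^{-j}/2$.
\end{proof}

\begin{lemma}\label{reduce}
If some open subgroup $W$ of $\Gh$ containing $G$ is good, then $\Gh$ is good.
\end{lemma}
\begin{proof}
Choose $n$ with $\Gh(n)\subset W$. Suppose that $h\in\Gh$ has order $e>1$ in the abelian group $\Gh/W$. Then $e$ divides the order of $h$ on level $n$, so some cycle on that level has a length $\ell$ not prime to $e$. Its return map lies in $h^\ell G$, and so has smaller order in $\Gh/W$. Repeating this, we find a cycle of $h$ on a level at most $n[\Gh:W]$ whose return map lies in $W$. Altering this return map gives an element of $hR$ with $\mu\ge\varepsilon d^{-n[\Gh:W]}$.
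\end{proof}

For case (c) we use a theorem of K\"onig, Neftin and Rosenberg \cite{KNR}. Let $g_1,\dots,g_k$ be indecomposable polynomials with non-solvable monodromy groups, in characteristic zero. These groups are almost simple. The theorem states that the kernel of
$$
\Mon(g_1\circ\dots\circ g_k)\to\Mon(g_1\circ\dots\circ g_{k-1})
$$
contains the full product of the socles of $\Mon(g_k)$, one for each block.

\begin{lemma}\label{trans}
In case (c), the group $R$ is transitive on $\partial T$.
\end{lemma}
\begin{proof}
Refine $T$ by inserting a level for each indecomposable factor of $f$. Let $w$ be a vertex of level $m$ in the original tree, and let $n>m$. Let $H$, $H_1$ and $H_2$ be the groups induced by $G(m)$ on level $n$, on the part of level $n$ above $w$, and on the rest of level $n$. Filter each of them by the refined levels. By the theorem above, each layer contains the product of the corresponding socles, and the quotient is solvable. Hence, for each of the three groups, the number $\nu$ of non-abelian composition factors is the number of internal vertices of the refined forest on which it acts. So $\nu(H)=\nu(H_1)+\nu(H_2)$.

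The kernel $N$ of $H\to H_2$ is thus a normal subgroup of $H_1$ with solvable quotient. On each refined level, its image contains the product of the socles, since this product is perfect. Each socle is transitive on its block, so $N$ is transitive on the vertices of level $n$ above $w$. By compactness, every $R(m)$ is transitive on $\partial T$, and so is $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f$ is not special. Item 1 follows from Lemmas \ref{iterate} and \ref{Ggood}. For item 2, by Lemma \ref{reduce} it suffices to find a good open subgroup. Let $W^\circ$ be the open subgroup generated by $G$ and the elements of $D$ with $\chi\equiv1\pmod{2d\Z_d}$.

\emph{Case (a).} The group $G$ itself is open, by Proposition \ref{const}.

\emph{Case (b).} Write $f=f_1\circ\dots\circ f_s$, with $f_i$ unicritical of prime degree $p_i$, and extend the sequence $(f_i)$ periodically. Put $N_i=p_1\cdots p_i$ and $N_0=1$. The group $G$ permutes the cosets of $N_i\Z_d$. The stabilizer of such a coset acts on the cosets of $N_{i+1}\Z_d$ inside it through a cyclic group of order $p_{i+1}$, which must be generated by the translation by $N_i$. So the action of $G$ on $\Z/N_{i+1}\Z$ commutes with this translation, and the same holds for $W^\circ$. Thus $W^\circ$ acts through the wreath product of $\Z/p_{i+1}\Z$ by the symmetric group on $N_i$ letters. Summing the coordinates gives a homomorphism $\psi_i\colon W^\circ\to\Z/p_{i+1}\Z$.

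An element that is transitive modulo $N_i$ is transitive modulo $N_{i+1}$ if and only if $\psi_i$ does not vanish on it. So transitivity on all levels depends only on the value of $\Psi=(\psi_i)_{i\ge0}$. The image of $\Psi$ is abelian of exponent dividing $d$, and $W^\circ/R$ is topologically finitely generated. Hence $R\ker\Psi$ is open. Consequently, if $g\in G$ is transitive on all levels and $h\in\Gh$ is close to $g$, then $hR$ contains an element that is transitive on all levels.

Now let $g\in G$ be arbitrary. By Lemma \ref{Ggood}, some $gr\in gR$ has a stable cycle, say on level $n$. For $h$ close to $g$, the element $hr$ has the same cycle, with a nearby return map. We can alter this return map by an element of $R$ so that the cycle becomes stable. Thus $hR$ contains an element with $\mu\ge d^{-n}$. Finitely many such neighbourhoods cover $G$, and their union contains an open subgroup $G\,\Gh(k)$. This subgroup is good.

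\emph{Case (c).} Let $h\in W^\circ$ and let $v$ have level $j$. By Lemma \ref{trans}, some element of $hR$ fixes $v$. Since $R_v|_v=G$, we can arrange that its section at $v$ is any element of $hG$. This coset contains a map $x\mapsto\chi x+1$ with $\chi\equiv1\pmod{2d\Z_d}$. Such a map is transitive modulo every $d^n$, by the full period criterion for linear congruential sequences \cite{HD}. So $W^\circ$ is good, with $\varepsilon=d^{-j}$.

\emph{Special polynomials.} If $f$ is conjugate to $x^d$, then $G$ is the group of translations. The translations by elements with no zero component in $\Z_d=\prod_{p\mid d}\Z_p$ are settled and dense. If $f$ is conjugate to $\pm T_d$, then $G$ consists of the maps $x\mapsto\pm x+b$. The maps with the minus sign form a non-empty open set of involutions, and an involution has no stable cycle.

In both cases $\Gh$ consists of the maps $s(x)=\chi x+b$ with $\chi$ in an open subgroup of $\Z_d^\times$; for prime $d$, compare \cite[Thm.~1.9]{CL}. The maps for which $\chi$ has infinite order in every $\Z_p^\times$, $p\mid d$, are dense. For such a map, the powers of $\chi$ have open closure in $\Z_d^\times$, and
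$$
(\chi-1)(s^n(x)-x)=(\chi^n-1)(s(x)-x).
$$
For almost every $x$, no component of $s(x)-x$ vanishes, so the orbit closure of $x$ has positive measure. Hence $s$ is settled.
\end{proof}

The passage to rational base points follows Benedetto, Ghioca, Juul and Tucker \cite{BGJT}, as it does in \cite{EK}.

\begin{proof}[Proof of Corollary \ref{spec}]
Let $p$ be the common prime degree. The group $G$ is a topologically finitely generated pro-$p$ group, and $\Gh/G$ is a subquotient of $\Z_p^\times$. So $\Gh$ has a finitely generated open pro-$p$ subgroup, and its Frattini subgroup is open \cite[Section 10.6]{Serre}. By Hilbert's irreducibility theorem, for $\alpha$ outside a thin set the specialized group maps onto the Frattini quotient of $\Gh$. It then equals $\Gh$, and case (b) of Theorem \ref{main} applies.
\end{proof}

For instance, take $f=1-x^3$ over $\Q$. Its critical orbit is $0\mapsto1\mapsto0$, so the tree of preimages of $\alpha$ has a densely settled Galois group for all rational $\alpha$ outside a thin set.

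In degree at most $5$, the only polynomials for which Theorem \ref{main} says nothing about $\Gh$ are the indecomposable quartics with a periodic critical point of local degree $2$. One of them is $x^4+x^3+x^2$.

\begin{question}\label{q}
Is $\Gh$ densely settled for every polynomial over a number field?
\end{question}

\end{document}
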